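# Deciding Which Polyregular Functions Are Comparison-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** The comparison-free polyregular (or polyblind) functions are those computed by pebble transducers that never compare the positions of their pebbles. We show that one can decide whether the function computed by an arbitrary pebble transducer is comparison-free, and construct a comparison-free transducer when it is. This solves the membership problem of Nguyễn, Noûs and Pradic, which had been settled only for unary output alphabets. The algorithm rests on a machine-free characterization: a polyregular function is comparison-free if and only if the periodic factors of its outputs satisfy three conditions under pumping.

## 1 Introduction

Finite-state string functions of polynomial growth come in several classes. Three of them concern us.

- The *regular functions* are computed by two-way transducers and have linear growth.
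- The *polyregular functions* [1, 4] are computed by pebble transducers, whose reading heads obey a stack discipline. They are also the string-to-string MSO interpretations.
- The *comparison-free polyregular* (*cfp*) functions [13] are computed by pebble transducers that cannot compare the positions of their heads. They are also the closure of the regular functions under composition by substitution.

Both inclusions are strict. Nguyễn, Noûs and Pradic [13, §10] asked whether membership in the third class is decidable for functions of the second. They also asked for a description of this subclass that does not refer to machines.

A transducer may compare pebbles and still compute a cfp function. For instance, it may print the prefix before some position and then the remaining suffix. Periodic parts of the output can moreover be assembled in many unrelated ways.

**Earlier work.** Bojańczyk [2] showed that the growth rate of a polyregular function is computable, which decides membership in the regular functions. Douéneau-Tabot solved the cfp membership problem for unary outputs, first for two pebbles [6] and then in general [7]. A logical characterization conjectured in [13] was refuted by Kiefer, Nguyễn and Pradic [9].

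**Our results.** We answer both questions, with no restriction on alphabets or on the number of pebbles.

**Theorem 1.1.** *Given a pebble transducer, one can decide whether the function it computes is comparison-free polyregular. If it is, one can construct an equivalent comparison-free pebble transducer.*

The characterization is Theorem 3.2. Informally, it says that under pumping:

- the output is given by a fixed expression with polynomial exponents;
- each exponent depends on a local part of the input only linearly, with positive coefficients;
- a word that is repeated many times does not single out any part of the input.

Section 4 turns a pebble transducer satisfying these conditions into a comparison-free one, and Section 5 derives the algorithm. The technical proofs are in the appendices.

Several ideas come from elsewhere. Our pumping patterns are modelled on Douéneau-Tabot's repetitive functions [7], and we use his theorem. The notion of positivity is the one in Lopez's work on commutative rational series [11]. We also rely on Lyndon's parametric words [12] and on Bojańczyk's quantifier elimination by factorization forests [2]. Proposition 5.2 is in the spirit of the Hilbert method for transducer equivalence.

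## 2 Preliminaries

**Notations.** A non-empty word is *primitive* if it is not a proper power. Every non-empty word is a power of its primitive *root*, and we call that power its *exponent*. We use the Fine–Wilf and critical factorization theorems [10]. A *marked* word has a fixed number of distinguished positions.

### 2.1 Classes of functions

For $g:\Sigma^*\to I^*$ and $h_i:\Sigma^*\to\Gamma^*$, the function $\mathrm{CbS}(g,(h_i)_{i\in I})$ replaces each letter $i$ of $g(w)$ by $h_i(w)$. Regular functions have rank 0. If $g$ is regular and the *subroutines* $h_i$ have rank at most $k$, the result has rank at most $k+1$. The cfp functions are those of finite rank.

A *counting function* counts the tuples of positions that satisfy given MSO formulas. It is *regular* if each formula has at most one free variable. The cfp functions with unary output are the polynomials, with natural coefficients, in regular counting functions.

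**Fact 2.1.**

1. The cfp functions are closed under composition, concatenation and regular conditionals [13].
2. A polyregular function has growth $\Theta(n^d)$ for some integer $d$. The answers to an MSO query with $O(n)$ answers can be definably indexed by finitely many copies of the input positions [2].
3. A counting function $P$ is cfp if the following holds for some $\eta\ge1$ [7]. Let $\omega$ be a multiple of $\eta$, let $W(X)=w_0u_1^{\omega X_1}w_1\cdots u_s^{\omega X_s}w_s$, and let $E=W(1,\dots,1)$. Then, for all words $\alpha,\beta$ and all vectors $X,Y$ with entries at least 3, the value
$$P(\alpha E^{2\omega-1}W(X)E^{\omega-1}W(Y)E^{\omega}\beta)$$
depends only on $X+Y$.
4. Every system of equations in finitely many unknowns over a free group is equivalent to a finite subsystem [8].

### 2.2 Parametric words

A *parametric word* is built from letters by concatenation and by powers whose exponents are polynomials in some *parameters*. It is evaluated in the free group. A *parametric input* is a parametric word over the input alphabet whose exponents have the form $n+c$, with $n$ a parameter and $c$ an integer.

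We work in a saturated elementary extension of the integers, so that numbers and lengths may be infinite. We write $O(1)$ for a standard integer. The parameters come with an order. At the *generic point*, each parameter is infinite, divisible by all standard integers, and larger than all standard powers of the preceding ones. Unless stated otherwise, parametric words are evaluated there.

For $v$ primitive, a *$v$-run* of a word is a maximal factor that is a factor of $v^\infty$ and contains infinitely many periods. Its *base* is $v$, and its *exponent* is its number of periods. We use three properties.

- **(P1)** Parametric words that agree at the generic point agree at all integer points. Indeed, the coefficients of their Magnus expansions are polynomials.
- **(P2)** Equality of parametric words is decidable. One whose generic value has no inverse letters can be effectively put in a normal form that displays its runs, with their exponents and multiplicities [12, 14].
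- **(P3)** In such a word, the $v$-runs have finitely many lengths. If there is a $v$-run, then $v$ is conjugate to the root of the base of one of the powers in the expression, and this base can be chosen with finite exponent.

Property (P3) follows by induction on the expression: at most two $v$-runs pass through a given point, and Fine–Wilf handles powers.

By pumping idempotent factors in two-way transducers, a cfp function applied to a parametric input is *piecewise parametric*. This means that it is given by a parametric word on each part of a finite partition of the parameter space into products of arithmetic progressions, possibly singletons.

## 3 A machine-free characterization

**Definition 3.1.** A *test* is a parametric input of the form
$$\alpha\,E^{p_0-1}\,W(m_1)\,E^{p_1-1}\cdots W(m_r)\,E^{p_r-1}\,\beta\qquad(r\ge7),$$
where $W(m)=w_0u_1^{m^{(1)}}w_1\cdots u_s^{m^{(s)}}w_s$ and $E=W(\omega,\dots,\omega)$.

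Each $m_l$ is a vector of parameters. The other parameters, including $\omega$ and the $p_l$, are *ordinary*. The words $\alpha,\beta,w_i,u_i$ are parametric inputs in ordinary parameters. We call the $W(m_l)$ the *blocks*, and the powers of $E$ the *padding*.

A polynomial is *global* if it is a polynomial in the ordinary parameters, $m_1$, $m_r$ and $M=m_1+\dots+m_r$. A polynomial is *positive* if each of its monomials that is maximal for divisibility has a positive coefficient. Equivalently, its coefficients are non-negative after the variables are shifted by a large constant.

**Theorem 3.2.** *A polyregular function $f$ is cfp if and only if it satisfies the following conditions.*

- **(C1)** *On every parametric input, the output is the value of a parametric word.*
- **(C2)** *On every test, the exponent of every run of the output is, up to $O(1)$,*
$$F+\sum_{l\in S}m_l\cdot G_l,\qquad S\subseteq\{2,\dots,r-1\},\quad |S|\le2,$$
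*where $F$ is global and the entries of each $G_l$ are global and positive.*
- **(C3)** *On every test, the output is balanced, and so is the base of each of its runs, read cyclically.*

In (C2) we put $G_l=0$ for $l\notin S$. The vectors $G_l$ are then unique, because $r\ge7$. A word is *balanced* if, for each primitive $v$, the sum of the vectors $G_l$ over its $v$-runs is the same for all $l\in\{2,\dots,r-1\}$.

**Example 3.3.** The following polyregular functions are not cfp. For the last three, the input is $a^{n_1}\#\cdots a^{n_k}\#$ and we take $W(m)=a^m\#$.

1. The function $a^n\mapsto ba^{n-1}b\cdots bab$ of [13] violates (C1), by (P3).
2. The output $a^{n_1^2}\#\cdots a^{n_k^2}\#$ of [13] violates (C2), since it has runs of exponent $m_l^2$.
3. The output $a^{N-n_1}\#\cdots a^{N-n_k}\#$, where $N=\sum_i n_i$, also violates (C2). Here $G_l=-1$ is not positive.
4. The output $(a^{n_1}b)^k\#\cdots(a^{n_k}b)^k\#$, a variant of inner squaring [9], violates (C3). The base $a^{m_l}b$ is not balanced.

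The necessity of the conditions is Lemma B.1. We now prove their sufficiency.

## 4 From pebbles to substitutions

Fix $f$ satisfying (C1)–(C3). With two fresh delimiters, let
$$f^+(w)=(\langle f(w)\rangle)^{|w|+1}.$$
This function also satisfies the conditions: its only new run has a global exponent and a balanced base. A *factor function* is a polyregular $g$ such that $g(w)$ is always a factor of $f^+(w)$.

**Definition 4.1.** A *presentation of depth $k$* of $g$ consists of a finite set of cfp functions, called *symbols*, and $k$ nested loops. Each loop follows an MSO-definable linear order on a definable set of tagged positions, and may depend on the outer loop variables. Each tuple $t$ visited by the loops has a definable symbol $h_t$ and a *weight* $P(w,t)$, which is a counting function. We require
$$g(w)=\prod_t h_t(w)^{P(w,t)}.$$

An occurrence of a symbol is *weighted* if its weight is not 1. A presentation of depth 0 is a bounded product of weighted symbols, with a regular case distinction. Every polyregular function has a presentation whose symbols are letters and whose weights are 1 [1].

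We construct presentations locally. A *germ* $\mathbf p$ is an ultrafilter of the Boolean algebra of regular languages. A property holds *near* $\mathbf p$ if it holds on some language of $\mathbf p$. By compactness, presentations near all germs combine into one presentation, using regular conditionals.

The next two propositions are proved in Appendices C and D.

**Proposition 4.2 (removing weights).** *Suppose that a factor function has a presentation of depth $k\ge1$. Near any germ, it has one of depth $k$ in which each execution of the innermost loop contains boundedly many weighted occurrences.*

**Proposition 4.3 (removing a loop).** *Suppose that a factor function $g$ has such a presentation of depth $k\ge2$, and that all factor functions of smaller growth have presentations of depth 0. Then, near any germ, $g$ has a presentation of depth $k-1$.*

*Proof of sufficiency in Theorem 3.2.* We show by induction on growth that every factor function has a presentation of depth 0. This is clear for bounded growth.

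Near a germ, apply the two propositions alternately until the depth is 1, and then apply Proposition 4.2 again. The presentation now has boundedly many weighted occurrences. Between them are regular words over the symbols, and each of these defines a cfp function. This is a presentation of depth 0.

In particular $f^+=\prod_i h_i^{P_i}$, a bounded product. For long inputs, some factor $h_i^{P_i}$ contains two opening delimiters, and then so does $h_i^{\min(P_i,2)}$. The latter word contains $\langle f(w)\rangle$. Regular conditions select such an $i$, and a regular function extracts $f(w)$. Hence $f$ is cfp. ∎

## 5 Deciding membership

The next two propositions are proved in Appendix E.

**Proposition 5.1.** *There is an algorithm which, given a polyregular $f$ and a parametric input $\iota$, either correctly reports that $f$ is not cfp or computes a piecewise parametric expression for $f\circ\iota$.*

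**Proposition 5.2.** *Given polyregular functions $f$ and $g$, one can compute finitely many parametric inputs such that $f=g$ if and only if $f$ and $g$ agree on all their values.*

*Proof of Theorem 1.1.* We run two searches in parallel.

The first enumerates cfp functions $g$ and checks whether $f=g$, using Propositions 5.1 and 5.2 and (P2). If $f$ is cfp, this search finds a transducer for it.

The second enumerates parametric inputs and applies Proposition 5.1. On tests, it also checks (C2) and (C3), using (P2). It rejects if the algorithm reports that $f$ is not cfp or if a check fails. By Theorem 3.2, it rejects if and only if $f$ is not cfp. ∎

## 6 Further topics

**Complexity.** Our algorithm gives no complexity bound. Such a bound would require controlling the size of a smallest violated test and of a smallest comparison-free transducer.

**Other subclasses.** Theorem 3.2 separates three sources of non-membership. It would be interesting to describe the classes obtained by keeping only some of its conditions, and to treat membership in the HDT0L transductions similarly.

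**Equivalence.** Our equality test is only needed when one of the two functions is cfp. We do not address equivalence of arbitrary polyregular functions, for which see [3].

## A Trees and loops

**Adapted trees.** By [2, §2.2], any finite set of MSO formulas admits a regular language of bracketed trees of bounded height with the following properties.

- Erasing brackets maps it onto the input words, and has a regular right inverse.
- An inner node either has at most two children or is a *list*. The children of a list, called its *items*, can be replaced by any non-empty sequence of trees with the same root label.
- The truth of the formulas at a tuple of leaves depends only on its *configuration*. This records the labels of their ancestors, which ancestors are first or last children, and order and adjacency among sibling ancestors.

We say that these trees are *adapted* to the formulas and to the functions that they define. Whenever we choose adapted trees, they become the new inputs. The regular right inverse carries germs to the new inputs and carries presentations back.

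**Segments and cells.** Fix a constant $\kappa$ much larger than the number of variables, and a constant $K$ much larger than $\kappa$.

In a tree with marked leaves, an item is *free* if it is at distance more than $K$ from the ends of its list and from the items containing marks. The *skeleton* consists of the nodes outside free items, and has bounded size. A *segment* is a maximal interval of free items in a list of the skeleton. A *cell* is the regular set of unmarked trees with a given skeleton and given locations of segments.

**Loops.** A *gap* is a boundary between two items with $\kappa$ unmarked items on each side. A *loop* at the gap is a sequence of items whose insertion reproduces these $2\kappa$ items around both of its ends. Loops at a gap form a monoid. Every sequence of admissible items occurs in some loop, and inserting loops preserves configurations.

Quantifier-freeness gives two standard facts.

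- **(T1)** An adapted counting function is a positive polynomial in the exponents of inserted loops, valid for all exponents $\ge0$. Indeed, inclusion–exclusion on adjacency expresses it through numbers of scattered occurrences of windows of consecutive items. For large exponents it is a sum of products of binomial coefficients.
- **(T2)** Over an interval of unmarked items, an adapted regular function makes boundedly many *passes*. A pass produces a contiguous factor. It visits the items monotonically, and emits for each a word determined by that item and its neighbours.

A pass thus *crosses* each gap at a definite point of the output. Inserting a loop $R$ inserts a word $\varphi(R)$ at that point, where $\varphi$ is a morphism or an antimorphism. There are finitely many such *types* $\varphi$, and they do not depend on the positions of the marks. Every output position comes from a skeleton leaf or lies in a pass over a segment, extended to nearby gaps.

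In particular, adapted cfp functions are parametric on families obtained by inserting loops, for all exponents $\ge0$.

**Lemma A.1.** *Fix finitely many adapted cfp or counting functions of unmarked trees. Let $w$ be a possibly marked tree, and let $w'$ be in its cell. By inserting loops near the ends of the lists of the unmarked skeleton, one obtains a parametric family through $w$ on which these functions take, at some integer point, their values at $w'$. One family can serve for finitely many $w'$.*

*Proof.* By induction on height, suppose that the lists inside skeleton items have been treated. A list with a segment then reads $HCT$ in $w$ and $HC'T$ in $w'$, where $H$ and $T$ are its skeleton items.

Split $H=H_1H_2$ at a gap, and insert there
$$(H_2C'TH_1)^a\,(H_2CTH_1)^b.$$
At $(a,b)=(1,-1)$, cancellation in the free group on windows of items replaces $C$ by $C'$. For several $w'$, use several such pairs of loops. ∎

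**Generic families.** Consider finitely many inequations between group words in adapted cfp functions, each true somewhere in a cell. By Lemma A.1 and (P1), we can add loops to any family in the cell so that they all hold at the generic point. We can even require this after the original parameters have been given prescribed standard values.

The length of a symbol is a polynomial in the numbers of leaves with each ancestor path. We may therefore also add finitely many loops along which each symbol attains its growth degree on the cell. We say that these additions *make the family generic*.

It follows by saturation that each germ $\mathbf p$ has a *generic word* $w^*$. This is a nonstandard word, lying in all languages of $\mathbf p$, such that every equation between cfp functions that holds at $w^*$ holds near $\mathbf p$.

## B Proofs for §3, and lemmas on powers

### B.1 Necessity

Fix a test. Call a word *tame* if its length depends on the $m_l$ only through $M$, and the following holds for each primitive $v$:

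- the longest prefix and the longest suffix that are factors of $v^\infty$ have a positive global number of periods, up to $O(1)$;
- its $v$-runs satisfy (C2), and it is balanced.

Tame words are closed under concatenation. Indeed, a run that is not inside a factor consists of a suffix, some whole factors and a prefix, so its exponent is global.

They are also closed under powers with a positive ordinary exponent. Either $X^N$ is a factor of $v^\infty$, or each of its $v$-runs meets at most two copies of $X$.

**Lemma B.1.** *On a test, the value of a cfp function is tame, and so are the bases of the powers in its parametric expression. Hence cfp functions satisfy (C1)–(C3).*

*Proof.* Let $h=\mathrm{CbS}(g,(h_i))$ with $g$ regular and, by induction on rank, the $h_i$ tame.

At the generic point, all words $E^{p_l-1}W(m)$ have the same idempotent behaviour in a two-way transducer for $g$. So $h$ is a product of tame words and of boundedly many sweeps
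$$A^{q_0}\,\theta(m_1)\,A^{q_1}\cdots\theta(m_r)\,A^{q_r},$$
possibly with the blocks in reverse order. Here $A$ is tame and the $q_l$ are infinite ordinary exponents. The word $\theta(m)$ is a product of tame words and of powers $U_i^{e_i(m)}$, where $U_i$ is tame and $e_i$ is an increasing affine function of one entry of $m$. Moreover $\theta(\omega,\dots,\omega)$ is a power of $A$.

Fix $v$. If no $U_i$ is conjugate to a power of $v$, the powers $U_i^{e_i(m)}$ behave like ordinary ones. The only $v$-runs with non-global exponent then lie inside tame factors, and we are done.

Otherwise $|v|\le|A|$. By (P3), $|v|$ depends on the $m_l$ only through $M$. Suppose that a $v$-run contains some $\theta(m_l)$ and the padding on both sides. Then $\theta(m_l)$ and $\theta(\omega,\dots,\omega)$ both consist of whole periods.

For each $U_i$ that is not conjugate to a power of $v$, its power has length $O(|v|)$, by Fine–Wilf. If there is such an $i$, then
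$$\sum_{\text{such }i}\bigl(e_i(m_l)-e_i(\omega,\dots,\omega)\bigr)|U_i|$$
is a standard multiple of $|v|$. This is impossible, since the sum is not symmetric in $m_1,\dots,m_r$. So there is no such $i$, and the entire sweep lies in the run.

In the remaining case, a run meets at most two consecutive blocks. A run touching an end of the sweep meets only the first or the last block. A power $U_i^{e_i(m_l)}$ with the right root contributes $e_i(m_l)\,|U_i|/|v|$ periods. The ratio is positive, global and independent of $l$. Thus the sweep is tame.

Condition (C1) was noted in §2.2. By (P3), the base of a run is conjugate to the root of a tame word, so it is cyclically balanced. ∎

### B.2 Variable powers

Consider a product
$$\Gamma_0\,v_1^{e_1(j)}\,\Gamma_1\cdots v_k^{e_k(j)}\,\Gamma_k,$$
where the words do not depend on $j$, the $v_i$ are primitive, and the $e_i$ are polynomials. The index $j$ ranges over $j_0+\mathbb N$, where $j_0$ is an infinite parameter smaller than the others.

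We *reduce* the product by repeating two operations:

- absorb a power whose exponent does not depend on $j$ into the $\Gamma$'s;
- merge two consecutive powers that are *collinear*, meaning that $v_i\Gamma_i=\Gamma_iv_{i+1}$.

**Lemma B.2.** *In a reduced product, the run containing $v_i^{e_i(j)}$ either reaches an end of the product for infinitely many $j$, or has infinitely many different lengths.*

*Proof.* We show by descending induction on $i$ that the right extension of the power is within $2|v_i|$ of a constant, for almost all $j$ for which it does not reach the end. The case $i=k$ is clear.

Let $\lambda$ be the length of the longest common prefix of $v_i^\infty$ and $\Gamma_iv_{i+1}^\infty$. It exists because the powers are not collinear. If $\lambda<|\Gamma_i|+e_{i+1}(j)|v_{i+1}|$, the extension has length $\lambda$.

Otherwise $|v_{i+1}|<|v_i|$ and $|\Gamma_i|\le\lambda<|\Gamma_i|+2|v_i|$, by Fine–Wilf. The extension has length at least $|\Gamma_i|$. It exceeds $\lambda$ only if the run of $v_{i+1}$ ends exactly at $\lambda$. By induction, this keeps $e_{i+1}(j)$ within 2 of a constant, which happens for finitely many $j$.

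The left extension is symmetric. As $e_i$ is not constant, the lemma follows. ∎

**Corollary B.3.** *Let $Y(j)$ be a product as above. Suppose that a word with finitely many $v$-run lengths for each $v$ contains $Y(j)Y(j+1)Y(j+2)\cdots$, for arbitrarily many consecutive indices. Then these factors can be re-cut, at the same place in each, so that either they do not depend on $j$ or they are all powers of one fixed word. The same holds for $Y(j)Y(j)Y(j)\cdots$.*

*Proof.* Suppose that the run of a variable power contains a whole factor $Y$. Then two consecutive copies of this power are collinear, and cutting there gives the second alternative.

Otherwise, by Lemma B.2, all variable powers away from the ends are merged into groups with constant exponent. Each group lies in one run, and two groups are nested or disjoint. Their pattern is periodic, because it is determined by identities in $j$. Cutting at the start of a maximal group gives the first alternative. ∎

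**Lemma B.4.** *Suppose that on a test, $f^+$ contains $Y(j)Y(j+1)\cdots Y(j+N)$ with $N$ infinite. Suppose that $Y(j)$ has $k$ factors, where $r>2k+2$. Each factor is either tame or a power of the root of a tame word, with exponent polynomial in $j$.*

*If one of these powers lies in a run of the same base that contains no whole $Y(j)$, then this run has a global exponent.*

*Proof.* By Corollary B.3, a re-cut factor $Y$ is a power of the base of a run of $f^+$. It is therefore cyclically balanced.

Fix a base $v$. The $v$-runs inside tame factors, or inside single periods of the powers, make a balanced contribution. Any other $v$-run that contains none of the powers with base $v$ consists of prefixes, suffixes and whole tame words. Its exponent is global.

At most $k$ runs remain. By (C2), they contribute non-negative vectors at no more than $2k$ indices $l$. Since $r-2>2k$, balance forces all these vectors to vanish. ∎

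## C Proof of Proposition 4.2

Fix a germ $\mathbf p$ and a generic word $w^*$, and discard the symbols that are empty near $\mathbf p$. The *degree* of a cfp function is its least growth degree on a language of $\mathbf p$. All cells below belong to $\mathbf p$, and are small enough for the degrees of the functions involved to be attained on them.

By Fact 2.1(4), all equations among finitely many symbols that hold at $w^*$ hold on a single language of $\mathbf p$.

### C.1 Positive polynomials

Let $V$ be a vector of regular counting functions. It is computed by an unambiguous automaton with non-negative increments, which we can make recognize any given regular domain. Deleting simple cycles from a run is a regular operation. It writes $V$ as a bounded vector plus $\sum_dN_d\,d$, where each $N_d$ is a regular counting function and each $d$ is the increment of a cycle.

Shrink the domain until the affine span of $V$ is minimal. Near $\mathbf p$, each $N_d$ is constant or exceeds any prescribed bound. Keeping only the latter cycles, we get
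$$V=V_0+\sum_{d\in\mathcal D}N_d\,d\quad\text{near }\mathbf p,$$
where $V_0+\operatorname{span}\mathcal D$ is that affine span. A family in the domain is *full* if it pumps each $d\in\mathcal D$ with its own parameter.

**Lemma C.1.** *If a polynomial $G(V)$ is positive on a full family, then near $\mathbf p$ some positive integer multiple of it is a unary cfp function.*

*Proof.* Write $G$ as a polynomial in the $N_d$. The other parameters of the family only shift these variables. A maximal monomial therefore keeps its coefficient and stays maximal. So $G$ is positive in the $N_d$. Near $\mathbf p$ we may shift the $N_d$ by any constant, and then clear denominators. ∎

### C.2 Merging periodic stretches

**Lemma C.2.** *Let $v$ be a primitive nonstandard word. There is a finite automaton over the symbols, whose states are phases of $v^\infty$, with the following property. Every standard sequence of symbols that spells a factor of $v^\infty$ at $w^*$ labels a path, after removing a prefix and a suffix shorter than a period.*

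*Proof.* Choose a critical cut of $v^\infty$, at which no square of period less than $|v|$ is centred. Modulo $|v|$, each symbol has at most one occurrence that contains or borders this cut. Indeed, two such occurrences of a short symbol would give a square centred there, and a symbol of length at least $|v|$ has a unique phase.

Between two consecutive such *critical* occurrences, the total length thus has finitely many possible values. The Parikh vectors of sequences with a given total length form an antichain, which is finite by Dickson's lemma. So there are finitely many sequences between consecutive critical occurrences. ∎

We call a path of this automaton a *stretch*. An occurrence of weight $P$ is read as $P$ copies of its symbol.

A *rotation* of a cfp function $h$ is a word $\gamma'\gamma$, where $h=\gamma\gamma'$ near $\mathbf p$ and $\gamma,\gamma'$ are cfp. Call $u$ *reduced* if no rotation of $u$ commutes near $\mathbf p$ with a non-empty cfp function of smaller degree.

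**Lemma C.3.** *A reduced function $u$ has finite exponent at the generic point of any family in a small enough cell, once suitable loops have been added.*

*Proof.* For each pass type of a subroutine of $u$, at any level, add two loops with the largest parameters. Choose them so that their images contain every symbol the type can emit. Choose their images non-commuting, unless all images of loops commute on the cell. Also make the family generic, for the finitely many inequations saying that such an image does not commute with the rotation of $u$ at its pass.

Suppose that $u=v^e$ with $e$ infinite. Descend to a subroutine $h$ that has infinitely many $v$-periods, while its own subroutines have finitely many. Call a pass of $h$ *long* if it contains an infinite power of a conjugate of $v$. By (P3), there is a long pass.

The two added powers of a long pass exceed three periods. By Fine–Wilf, both images are powers of that conjugate of $v$. So all images of loops commute with each other, and with the corresponding rotation of $u$. By genericity, this holds on the whole cell.

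The rest of $h$ consists of boundedly many parts, each with $O(1)$ periods. These comparisons of lengths come from parametric identities and inequations. They persist at large standard points outside a proper algebraic set. Hence those parts, and the subroutines of $h$, have smaller degree than $h$.

Some long pass must therefore emit unboundedly many symbols near $\mathbf p$. By Lemma C.2, it contains a cycle at a definable position. The rotation of $u$ at that position commutes with this cycle, which has smaller degree. This contradicts the assumption on $u$. ∎

By induction on degree, every non-empty cfp function has a rotation that commutes with a reduced one. At each step, the rotation of the smaller function transfers to the larger one by commutation.

**Lemma C.4.** *Near $\mathbf p$, a definable stretch containing a cycle can be replaced by boundedly many unweighted symbols and one weighted occurrence of a reduced symbol.*

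*Proof.* Split a cycle as $\gamma\gamma'$, with $\gamma'\gamma$ commuting with a reduced $u$. Insert $u$ there with weight 0.

Every cycle $c$ of the stretch has a conjugate that commutes with $u$. Take $V$ to contain the regular counting functions that determine $|c|$ and $|u|$, and consider a full generic family. There $u$ has finite exponent, and the number of periods of $c$ is a positive polynomial, as in Lemma B.1. By Lemma C.1, $a|c|=G_c|u|$ near $\mathbf p$, for some standard $a$ and some counting function $G_c$.

Delete simple cycles from the stretch in groups of $a$, adding $G_c$ to the weight of $u$ for each group. Boundedly many symbols remain, and the new weight is a counting function. The word is unchanged, by the equations that hold near $\mathbf p$. ∎

We treat the weighted symbols one at a time, in increasing order of the degree of their reduced symbol $u$. Apply Lemma C.4 to all maximal stretches that contain the current symbol with sufficiently large weight. Write out the smaller weights. Distinct maximal stretches overlap in less than a period, and we leave these ends untouched. We obtain a constant $C$ such that:

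**(M)** Around each resulting weighted occurrence of $u$, the maximal interval spelling a factor of $u^\infty$ at $w^*$ contains no other weighted occurrence collinear with it, and at most $C$ critical occurrences.

Write tuples as $t=(\bar z,x)$, where $x$ is the variable of the innermost loop. By induction, the weighted symbols treated earlier occur boundedly often for each $\bar z$. In adapted trees, they are therefore in the skeleton of $\bar z$.

**Lemma C.5.** *Consider a test in which $t$ is a weighted occurrence of $u$, and $x$ has copies on both sides in an inserted infinite power. Suppose that the weight $P$ is not constant. After adding suitable loops to $\alpha$ and $\beta$, the run containing $u^P$ does not pass the neighbouring copies of $t$. Its exponent is $eP+F+O(1)$, with $e$ a positive standard integer and $F$ global.*

*Proof.* Make the test generic, and let $e$ be the finite exponent of $u$ given by Lemma C.3.

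Suppose that the run contains another collinear weighted occurrence, or an infinite power of a collinear loop. Take the nearest one, and let $\Gamma$ be the text in between. Collinearity is an identity of parametric words.

The text $\Gamma$ contains no occurrence of infinite weight. Such a power would be non-collinear, so it would be shorter than two copies of $u$ at all large standard points outside a proper algebraic set. Its symbol would have smaller degree than $u$, and would have been treated already.

Now give the original parameters standard values larger than $C$. Then $\Gamma$ becomes a standard sequence of symbols, and the identity becomes one of finitely many equations between symbols. By (M), these equations fail at $w^*$. We may have made the family generic for their negations, since the added loops do not change the sequence around $t$. This is a contradiction.

The extension of $u^P$ thus consists of tame words, their prefixes and suffixes, and non-collinear powers that contribute $O(1)$ periods. Its number of periods is global. ∎

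### C.3 The weights

In tests, setting $m_l=(\omega,\dots,\omega)$ turns a block into padding. Lowering $p_l$ then deletes it. Thus polynomial identities obtained on a test specialize to inputs with fewer blocks.

**Step 1: $P$ is cfp on marked inputs.** Set $P=0$ unless the input is in the cell, $t$ is a weighted occurrence of $u$, and $x$ is outside the skeleton of $\bar z$. This discards boundedly many occurrences for each $\bar z$.

Choose $\eta$ such that $P$ is polynomial in the positive exponents of $\eta$-th powers. Consider an instance of Fact 2.1(3), with the marks in $\alpha$ or $\beta$. Embed it in a test whose blocks are copies of $E^{\omega-1}W$, and insert a power of a loop around $x$.

By Lemma C.5 and (C2), $P$ depends on two inner blocks outside $S$ only through the sum of their parameters. Specializing gives the identity required in Fact 2.1(3). So $P$ is a polynomial in regular counting functions.

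**Step 2: remote parts matter only globally.** Choose trees adapted to these functions. Let $\xi$ be the lowest ancestor of $x$ that is free relative to $\bar z$. Call a segment of the tree marked by $(\bar z,x)$ *local* if it lies in an item at distance at most $K$ from $\xi$. Otherwise call it *remote*.

Let $L$ count the leaves in local segments, by segment and ancestor path. Let $V$ count likewise the leaves in the segments of the unmarked tree. For fixed $\bar z$, each leaf is local for boundedly many $x$, so
$$\sum_x|L(w,\bar z,x)|=O(|w|).$$

We claim that $P=q(V,L)$ for a polynomial $q$, for each shape of the marked skeleton.

Let $R$ be a loop in a remote segment, and let $\Lambda$ be the list of the unmarked skeleton whose segment contains it. Choose gaps near the two ends of $\Lambda$. Let $D$ be a loop at the left gap that contains everything between them.

Form a test whose block $W(m)$ is $D$ with $R^m$ inserted, and with an ordinary power of a loop inserted around $\xi$. Put the marks of this part of the tree in an inner block. The iterations of the $x$-loop over the power around $\xi$ satisfy Lemma B.4, for $r$ large. By Lemma C.5, $P$ is global.

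Consequently, inserting $R$ in its segment has the same effect on $P$ as inserting it in an unmarked copy of $D$ at the left gap. The latter effect depends only on the contribution of $R$ to $V$. The vectors counting leaves in all the segments range over a Zariski-dense subset of an affine space. On this space, $P$ is constant along the directions that fix $V$ and $L$. The claim follows.

**Step 3: local parts matter linearly.** Apply §C.1 to $V$. Fix a germ $\mathbf q$ of marked inputs above $\mathbf p$. If near $\mathbf q$ there are boundedly many $x$ for each $\bar z$, we leave these occurrences unchanged.

Otherwise, a marked input $w_1$ close to $\mathbf q$ has a pumpable factor that avoids $\bar z$ and contains $x$ and its local segments. Decompose $L$ into cycles, with an automaton that recognizes the current cell. Near $\mathbf q$ we obtain
$$L=L(w_1)+\sum_c n_c\,c,$$
where the $n_c$ are regular counting functions.

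Form a full test whose block is the pumpable factor, with each cycle $c$ inserted with exponent $m^{(c)}$. Put $x$ in an inner block $l$. Here $V$ depends on the block parameters only through $M$.

Choose another inner block $l'\notin S$. Apply $\partial/\partial m_l^{(c)}-\partial/\partial m_{l'}^{(c)}$ to the identity given by Lemma C.5 and (C2). It shows that the derivative of $q$ along $c$, at fixed $V$, is a polynomial $G_c(V)$ that is positive on this full family. Hence, near $\mathbf q$,
$$P=G_0(V)+\sum_c n_c\,G_c(V),\qquad G_0(V)=q(V,L(w_1)).$$

The polynomial $G_0$ is positive too. To see this, apply (T1) to $w_1$ with the cycles of $\mathcal D$ pumped in remote segments.

Now apply Lemma C.1. By fixing residues of the $n_c$ and $N_d$, we can clear denominators and assume that $G_0$ and the $G_c$ are unary cfp functions. The constant term is integral because $P$ is. We then write
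$$u^P=u^{G_0}\prod_c\bigl(u^{G_c}\bigr)^{n_c},$$
taking $u^{G_0}$ and the $u^{G_c}$ as new symbols. The last powers are written out as unweighted occurrences.

Finitely many such neighbourhoods cover the germs $\mathbf q$. The bound on $\sum_x|L|$ shows that each execution of the loop still has $O(|w|)$ occurrences. Fact 2.1(2) indexes them by a single loop variable.

This completes the treatment of the current symbol, and with it the proof of Proposition 4.2. ∎

## D Proof of Proposition 4.3

Write tuples as $(\bar z,x,y)$, and fix a cell of adapted trees. For each $(\bar z,x)$, the weighted occurrences are in the skeleton, since there are boundedly many. So the passes of the $y$-loop emit unweighted symbols.

A pass type $\varphi$ is *commutative* if its images of loops commute throughout the cell. Otherwise it is *rigid*.

### D.1 Matching passes

A *frame* chooses two gaps in each topmost list that has a segment. It does so recursively in the items outside these gaps. The part of a list between its two chosen gaps is a *core*.

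Suppose that $x$ lies in the segment of a list $\Lambda$ of the unmarked skeleton. Since $K$ is large, we can definably choose a frame from $\bar z$ and $\Lambda$, with gaps near the ends of the lists and away from $\bar z$ and the ancestors of $\Lambda$. Every segment then lies inside a core.

In the output of the $y$-loop, place an opening bracket where a rigid pass enters a core. Place a closing bracket where a rigid pass leaves one. The *kind* of a bracket records the frame, the gap and the pass type.

A bracket is *confined* if the same pass of the $x$-loop, over a segment, produces brackets of the same kind both before and after it. Its *window* is the interval between the nearest two. For each $\bar z$, all but boundedly many brackets are confined.

**Lemma D.1.**

1. *A confined bracket is matched inside its window, with bounded nesting depth.*
2. *The factor between a confined opening bracket and its partner depends only on the tree and on the kinds of the two brackets.*

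*Proof.* Inserting the loops of Lemma A.1 does not change the sequence of brackets in a window. The factors in part 2 are parametric along these loops. We may therefore assume that the tree $w$ satisfies finitely many inequations. Specifically, the symbols are non-empty at $w$ unless they are empty on the cell, and each rigid type has loops $a_i,b_i$ with non-commuting images at $w$.

For each core, take a loop $D$ at its left gap that begins with a copy of the core and the items following it. Consider
$$D\,a_1^Nb_1^Na_2^Nb_2^N\cdots.$$
For each rigid $\varphi$, the root of the image of this loop at $w$ becomes arbitrarily long as $N$ grows.

Choose three values of $N$, giving loops $D_0,D_1,D_2$. For each rigid type, make the three roots have different lengths, all larger than the lengths of the weighted symbols and of the roots of commutative types. By (P1), the resulting non-conjugacies persist in any family through $w$.

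Before each core, insert
$$D_0^{p}D_1^{n_1}D_2^{n_2}D_0^{p}.$$
The marks inside a core can be moved to any copy of it without changing their configuration. Move them to the $j$-th copy of $D_1$, in all cores simultaneously.

The window is now a product as in Lemma B.2. Its variable powers come from passes that cross the frame and from weighted occurrences.

A rigid pass entering a core contributes a power of $\varphi(D_1)$. This power is preceded by an infinite power of $\varphi(D_0)$ or $\varphi(D_2)$, which stops its run on the left. Similarly, the run contributed by a rigid pass leaving a core is stopped on the right. For a confined bracket, the run is also stopped on the other side, by the bracket of the same kind at the end of its window.

By (C1) and Lemma B.2, its power must be merged into a constant one during reduction. No weighted symbol or commutative type has the required root. It is therefore merged with exactly one power, coming from an opposite bracket, after all variable powers in between have been absorbed.

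The same reasoning applies to the brackets in between, whose roots are strictly shorter. This proves part 1.

For part 2, let $\sigma$ be the factor between the two crossings of the boundaries of the marked copies of the cores. The reduction shows that $\sigma$ does not depend on $j$. It also shows that $\sigma$ conjugates the root of the closing power to that of $\varphi(D_1)$.

Let $\sigma'$ be another such factor with the same kinds. Then $\sigma\sigma'^{-1}$ commutes with $\varphi(D_1)$.

Independence of $j$ is an identity, so it extends to $j=n_1$. This is the first copy of $D_2$. Repeating the argument with the marks in the copies of $D_2$ shows that $\sigma\sigma'^{-1}$ also commutes with $\varphi(D_2)$.

These two images do not commute, so $\sigma=\sigma'$. Setting the inserted exponents to zero gives the equality at $w$. ∎

For each pair of kinds, let $\gamma(w)$ be this common factor. It is a factor function, since it can be read off the first such pair.

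It has smaller growth than $g$. Indeed, take a fixed sample tree with a confined pair of these kinds. Insert its cores as loops into $w$, repeating $|w|$ times a loop containing the window. The resulting tree has size $O(|w|)$, and its output contains $|w|$ disjoint copies of $\gamma$. Inserting loops has not shortened $\gamma$.

By hypothesis, $\gamma$ has a presentation of depth 0. Replace each outermost matched pair whose opening bracket is confined by this presentation. The replacement is MSO-definable, by the bound on nesting depth.

### D.2 Counting what remains

Say that $y$ *survives* for $(\bar z,x)$ if it lies in a rigid pass over a segment and has not been replaced.

**Lemma D.2.** *For fixed $\bar z$, each $y$ survives for boundedly many $x$.*

*Proof.* Suppose not. By Ramsey's theorem, some tree has a loop that contains $x$, avoids $\bar z$ and $y$, and can be pumped so that $y$ survives for all the inner copies of $x$.

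Pump it by an ordinary parameter. Away from the ends of this power, all brackets produced by the $x$-loop are confined. They are matched within the power, and the pass containing $y$ is not enclosed by such a pair.

Choose loops $a,b$ at a gap near $y$ whose images under this pass do not commute. Insert there
$$(ba)^p(ab)^m(ba)^p.$$
Use a loop containing the core of $y$, modified in this way, as the block $W(m)$ of a test. Put the marks of that core in an inner block $l$, and make the test generic.

Consider the iterations of the $x$-loop over the pumped power. Replace matched pairs by the presentations of their factors $\gamma$, and write each commutative pass as a power of its root. Every other pass over the cloned core stays within block $l$.

Each iteration is now a product of tame words and powers of roots of tame words. The number of factors is independent of $r$, so Lemma B.4 applies for large $r$.

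The pass containing $y$ contributes $\varphi(ab)^{m_l}$. The adjacent powers of $\varphi(ba)$ stop its run. Its exponent is thus a positive multiple of $m_l$ plus a global polynomial. This contradicts Lemma B.4. ∎

Finally, consider a commutative pass. It extends to a loop on both sides, so it is a stretch in the sense of Lemma C.2. Near the given germ, Lemma C.4 replaces it by a bounded product; a stretch with no cycle is already bounded.

For each $(\bar z,x)$, there now remain boundedly many occurrences apart from the surviving ones. By Lemma D.2, the $x$-loop and the $y$-loop together produce $O(|w|)$ occurrences for each $\bar z$. By Fact 2.1(2), they can be replaced by a single loop. This proves Proposition 4.3. ∎

## E Proofs for §5

### E.1 Proof of Proposition 5.1

The function $f\circ\iota$ is polyregular on inputs $a_1^{n_1}\cdots a_s^{n_s}$. Present it by nested for-loops, each sweeping the input in one direction [1].

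We argue by induction on the number of loops, and then on $s$. It suffices to treat large parameters in a fixed residue class. The remaining points are covered by finitely many instances with fewer parameters.

A position of the outer loop splits some $n_i$ as $j+1+j'$. The loop body is a function of $s+1$ parameters with fewer loops. Apply the algorithm to it, and to the boundedly many initial and final iterations. After grouping iterations by residue, it remains to treat $\prod_jY(j)$, with $Y$ parametric.

Put $Y(j)$ in normal form. We first remove $j$ from the bases of its powers, starting with the innermost ones. For a base $U(j)$ with infinite exponent, apply Corollary B.3 to $U(j)U(j)\cdots$. This rewrites the power using only bases independent of $j$. A finite power is simply written out.

Next apply Corollary B.3 to $Y(j)Y(j+1)\cdots$. After re-cutting, the factors are constant or are powers of one word. In both cases their product is parametric, since sums of polynomials are polynomials. By (P1), the resulting identity holds at all the required points.

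These reductions are effective by (P2). If the conclusion of Corollary B.3 fails at some step, then Lemma B.2 exhibits infinitely many run lengths, for one base, in a single output of $f$ on $\iota$. This is impossible for a cfp function, by (P3). In that case we report that $f$ is not cfp. ∎

### E.2 Proof of Proposition 5.2

View $f$ and $g$ as MSO interpretations of dimension at most $k$. For an output tuple $t$, let $\mathrm{pos}(t)$ be the number of earlier tuples. Let $\mathrm{code}(t)$ be a positive integer identifying its letter. Put
$$\Phi_j(w)=\sum_{t\text{ in }f(w)}\mathrm{code}(t)\,\mathrm{pos}(t)^j-\sum_{t\text{ in }g(w)}\mathrm{code}(t)\,\mathrm{pos}(t)^j.$$
By the Vandermonde determinant, $f(w)=g(w)$ if and only if $\Phi_j(w)=0$ for all $j$.

There is a computable matrix representation $\rho$ of input words, whose entries are counting functions, with the following property. If $t$ splits $w$ as $w_0a_1w_1\cdots a_kw_k$, then its existence, its letter and its position are polynomial functions of the $\rho(w_i)$.

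Thus $\Phi_j$ is computed by a weighted automaton with $k+1$ layers, on each of which words act by a direct sum of tensor powers of $\rho$. Let $J$ be the ideal of $\mathbb Q\langle\Sigma\rangle$ that annihilates these layers. Then $\Phi_j$ vanishes on $J^{k+1}$.

Let $\mathcal F$ be a finite union of parametric inputs, containing the empty word, such that $\rho(\mathcal F)$ is Zariski-dense in $\rho(\Sigma^*)$. Such a set exists. In each adapted cell, the families of Lemma A.1 have irreducible closures under $\rho$, and can be enlarged until their dimension stops growing.

We can find $\mathcal F$ by enumeration. Density means that its closure is stable under right multiplication by each $\rho(a)$. This is decidable by elimination [5], because $\rho$ is piecewise polynomial on parametric inputs. The set $\mathcal F$ does not depend on $j$.

By density, every word $w$ is congruent modulo $J$ to a linear combination $\nu(w)$ of words in $\mathcal F$. Take $\nu(\varepsilon)=\varepsilon$. For $w=a_1\cdots a_n$,
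$$w=\nu(w)+\sum_{i=1}^n\bigl(\nu(a_1\cdots a_{i-1})\,a_i-\nu(a_1\cdots a_i)\bigr)\,a_{i+1}\cdots a_n.$$
Each expression in parentheses belongs to $J$.

Apply the same formula to the suffixes, $k$ more times. Modulo $J^{k+1}$, this writes $w$ as a linear combination of words in
$$(\mathcal F\Sigma\cup\mathcal F)^{k}\mathcal F.$$
This language is a finite union of parametric inputs. If $f$ and $g$ agree on it, then every $\Phi_j$ vanishes everywhere, and $f=g$. ∎
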